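# Homogenization of the nonstationary quasilinear Maxwell system in periodic composites

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $\mathbb R^3$, we study the Maxwell system with a nonlinear instantaneous constitutive law $(D,B)=\Phi'(x/\varepsilon,E,H)$. The potential $\Phi$ is convex in the fields, periodic in space, and may jump across interfaces. For uncoupled electric and magnetic laws we prove, with no smallness assumption, that for small $\varepsilon$ a shock-free solution exists as long as the homogenized solution is smooth. All four fields are approximated with error $O(\varepsilon)$, both in $L_2$ and uniformly. For coupled laws the same holds while the cell problem has regular solutions. We also treat weak solutions, and smooth quasiperiodic media with arbitrary frequencies. For Kerr-type media without effective birefringence and sources of small fixed amplitude, we obtain the error $O(\varepsilon(1+t))$ up to $t=\varepsilon^{-1}$. If the medium is also optically active, the solution exists and decays up to $t=\varepsilon^{-N}$, with $N$ arbitrary.

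## Introduction

### 0.1. Operator error estimates

Homogenization of the linear Maxwell system is a classical subject; see the books [BLP, ZKO]. Birman and Suslina [BS] developed a spectral approach giving error estimates uniform with respect to the data. Suslina [Su] applied it to the stationary Maxwell system.

Dorodnyi and Suslina [DS] studied the nonstationary system with constant permeability. For the magnetic field they proved that
$$\|H_\varepsilon(t)-H_0(t)\|_{L_2}\le C(1+|t|)\,\varepsilon\,\|\text{data}\|_{H^2},\tag{0.1}$$
and they showed that this is sharp in general. They approximated all four fields when the initial magnetic field vanishes. A strong approximation for general data was found in [CKT].

### 0.2. Nonlinear media

Let $U=(E,H)$, $V=(D,B)$ and $MU=(\operatorname{curl}H,-\operatorname{curl}E)$. We consider the system
$$\partial_tV_\varepsilon=MU_\varepsilon+J,\qquad V_\varepsilon=\Phi'(x/\varepsilon,U_\varepsilon).\tag{0.2}$$
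The prime denotes the gradient in $U$, and $-J$ is a given current density. The standard example is the Kerr law $D=\eta E+\chi|E|^2E$, $B=\mu H$.

System (0.2) is quasilinear hyperbolic, and its solutions can form shocks. For fixed $\varepsilon$, local solvability is due to Kato [Ka] for smooth media and to Schnaubelt and Spitz [SS] for interfaces. The existence time given by this theory degenerates as $\varepsilon\to0$. So existence on a fixed interval is itself part of the homogenization problem.

The nonlinear homogenization results closest to ours use dissipation and monotonicity. They concern nonlinear conductivity [We], parabolic–hyperbolic models [Vi], and strongly damped waves [NNS]. For conservation laws, smooth large oscillations depending on a single phase were constructed in [CGM]. One-dimensional nonlinear laminates were studied formally and numerically in [LY]. We know of no earlier homogenization theorem for (0.2) with a three-dimensional microstructure.

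### 0.3. Main results

Let $\mathcal U(y,p)$ be the solution of the nonlinear cell problem with mean value $p$, and let $u$ be the solution of the homogenized system.

1. **Large fields (Theorem 3.1).** Suppose that $u$ is smooth on $[0,T]$ and takes values for which the cell solution is regular. The second assumption is automatic for uncoupled laws. Then for small $\varepsilon$ system (0.2) has a unique regular solution on $[0,T]$, and
$$\|U_\varepsilon(t)-\mathcal U(\cdot/\varepsilon,u(t))\|_{L_2\cap L_\infty}\le C\varepsilon .$$
The inductions satisfy a similar estimate.
2. **Weak solutions (Theorem 3.2).** The $L_2$-estimate holds for every weak solution that satisfies the energy inequality and has initial data of the type used in [DS].
3. **Quasiperiodic media (Theorem 3.3).** For smooth quasiperiodic laws, existence and uniform convergence hold without a Diophantine condition.
4. **Large times (Theorem 4.3).** For Kerr-type media without effective birefringence and small sources, an estimate of the form (0.1) holds up to $t=\varepsilon^{-1}$. With optical activity, no shock appears before $t=\varepsilon^{-N}$. The amplitude of the source does not depend on $\varepsilon$.

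Optical activity makes the linear estimate (0.1) sharp in [DS]. Here it is the helpful case, because it keeps the two lowest Bloch bands apart.

We prove nothing beyond the time when $u$ loses smoothness, and we do not discuss existence of weak solutions.

### 0.4. Method

We treat $y=x/\varepsilon$ as an independent variable. This is the singular-system method of nonlinear geometric optics [JMR; Me, §4], and it is related to the shift method [ZP]. Derivatives in $(t,x)$ then commute with the singular operator and do not act on the discontinuous coefficients. Using time derivatives for prepared data goes back to [BK].

The main point is that two additional slow derivatives control the fields pointwise in $y$, through a div–curl problem on the cell. This closes the nonlinear estimates uniformly in $\varepsilon$ with only a first order ansatz.

We also use relative entropy [Da], Kozlov's lifting to a torus [Ko], and the scheme of Klainerman and Ponce [KP]. Large-scale dispersive estimates for scalar linear waves were obtained in [DG].

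### 0.5. Plan of the paper

In §1, the effective law is introduced. In §2, we study the lifted system. §3 contains the results for finite time intervals, and §4 those for large times.

### 0.6. Notation

Let $\Gamma\subset\mathbb R^3$ be a lattice and $\mathbb T=\mathbb R^3/\Gamma$. The measure on $\mathbb T$ is normalized, and $\langle f\rangle$ is the mean value. We put $f^\varepsilon(x)=f(x,x/\varepsilon)$, where $0<\varepsilon\le1$.

We write $M=\sum M_j\partial_j$ and $M[\xi]=\sum\xi_jM_j$; the matrices $M_j$ are symmetric. The operators $\nabla$ and $\operatorname{div}$ act separately on the electric and magnetic blocks, so that $M\nabla=0$ and $\operatorname{div}M=0$. The symbol $\partial^\beta$ denotes derivatives in $(t,x)$. Constants never depend on $\varepsilon$.

## §1. The medium. Effective characteristics

### 1.1. The constitutive law

Let $\Sigma\subset\mathbb T$ be a compact embedded $C^2$-surface without boundary, possibly empty or disconnected. A function is *piecewise* Lipschitz or Hölder if it has this property off $\Sigma$ and up to $\Sigma$ from each side.

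**Condition 1.1.** The function $\Phi:\mathbb T\times\mathbb R^6\to\mathbb R$ is smooth in $U$, and
$$\Phi(y,0)=0,\qquad\Phi'(y,0)=0,\qquad 0<\alpha_0\le\Phi''\le\alpha_1 .$$
Each derivative $\Phi^{(j)}$, $j\ge2$, is bounded and piecewise Lipschitz in $y$, uniformly in $U$.

This condition is assumed throughout. It holds for the saturable Kerr law $D=\eta E+\chi|E|^2E/(1+|E|^2)$, $B=\mu H$, with $\chi\ge0$. A law that is only locally uniformly convex, such as the pure Kerr law, can be modified outside a ball. The regular solutions constructed below solve the unmodified system when the cell fields stay strictly inside this ball.

Let $X$ be the space of piecewise $C^\gamma$-functions on $\mathbb T$. The exponent $\gamma\in(0,1/4]$ is fixed in the proof of Proposition 1.3. This space is a Banach algebra containing $W^1_6(\mathbb T)$. The maps $U\mapsto\Phi^{(j)}(\cdot,U)$ are smooth on $X$, with derivatives bounded on bounded sets.

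### 1.2. The linear problem on the cell

Let $A\in X$ be a symmetric matrix with $\alpha_0\le A\le\alpha_1$. We use two known estimates for weak periodic solutions of $\operatorname{div}A\nabla\psi=\operatorname{div}g$:
$$\|\nabla\psi\|_{L_6}\le C\|g\|_{L_6},\qquad\|\nabla\psi\|_X\le C\|g\|_X .\tag{1.1}$$
The constant depends only on $\mathbb T$, $\Sigma$, $\gamma$, $\alpha_0$ and $\|A\|_X$. For the first estimate see [DK] and [DX, §2.3]. For the second see [LN] and [DX, Corollary 1.2].

**Lemma 1.2.** *Let $Y\in L_2(\mathbb T)$, $M_yY=F$ and $\operatorname{div}_y(AY+G)=f$. Then*
$$\|Y\|_{L_6}\le C\big(\|Y\|_{L_2}+\|(F,f)\|_{L_2}+\|G\|_{L_6}\big),$$
$$\|Y\|_X\le C\big(\|Y\|_{L_2}+\|(F,f)\|_{L_6}+\|G\|_X\big).$$

*Proof.* Write $Y=Y_0+\nabla\psi$ with $\operatorname{div}Y_0=0$, and put $f_0=\nabla\Delta^{-1}f$. For $r=2,6$ we have $\|(Y_0,f_0)\|_{W^1_r}\le C(\|Y\|_{L_2}+\|(F,f)\|_{L_r})$. Now apply (1.1) with $g=f_0-G-AY_0$, using the embeddings $H^1\subset L_6$ and $W^1_6\subset X$. ∎

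### 1.3. The effective law

For $p\in\mathbb R^6$, put
$$\Phi_0(p)=\min_{\phi\in H^1(\mathbb T;\mathbb R^2)}\langle\Phi(\cdot,p+\nabla\phi)\rangle .$$
The minimizer $\phi(y,p)$ with zero mean is unique. We put $\mathcal U=p+\nabla_y\phi$ and $\mathcal V=\Phi'(y,\mathcal U)$. Then
$$M_y\mathcal U=0,\qquad\operatorname{div}_y\mathcal V=0,\qquad\langle\mathcal U\rangle=p,\qquad\langle\mathcal V\rangle=\Phi_0'(p).\tag{1.2}$$
The *regular set* is $\mathcal O=\{p:\ \mathcal U(\cdot,p)\in X\}$.

**Proposition 1.3.** $1^\circ$. *The set $\mathcal O$ is open and contains $0$. The maps $\mathcal U,\mathcal V:\mathcal O\to X$ are smooth, and $\alpha_0\le\Phi_0''\le\alpha_1$ on $\mathcal O$.*

$2^\circ$. *If the law is uncoupled, that is, $\Phi=\Phi_e(y,E)+\Phi_m(y,H)$, then $\mathcal O=\mathbb R^6$.*

*Proof.* $1^\circ$. Let $\mathcal Q$ be the orthogonal projection onto periodic gradients. By (1.1), it is bounded on $X$. The cell problem reads $\mathcal Q\Phi'(\cdot,p+g)=0$ with $g\in\mathcal QX$. Its linearization at a point of $\mathcal O$ is $\mathcal QA$, where $A=\Phi''(\cdot,\mathcal U)$. This operator is invertible on $\mathcal QX$ by (1.1), so the implicit function theorem applies. The bounds follow from the formula
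$$\Phi_0''(p)\zeta\cdot\zeta=\min_\psi\langle A(\zeta+\nabla\psi)\cdot(\zeta+\nabla\psi)\rangle .$$

$2^\circ$. The cell problem splits into two scalar equations. We adapt the argument for laminates from [CKV]. After flattening $\Sigma$ locally, each equation becomes $\operatorname{div}a(y,\nabla z)=0$. The matrix $a_\zeta(y,\zeta)$ is bounded and uniformly elliptic. The function $a$ jumps only at $y_3=0$, and $|a_y|\le C|\zeta|$ elsewhere.

Tangential difference quotients show that $z_j=\partial_jz\in H^1_{\rm loc}$ for $j=1,2$, and that
$$\operatorname{div}(a_\zeta\nabla z_j+a_{y_j})=0 .$$
The normal flux $f=a_3(y,\nabla z)$ satisfies $\partial_3f=-\partial_1a_1-\partial_2a_2$. Therefore
$$|\nabla f|\le C(|\nabla z_1|+|\nabla z_2|+|\nabla z|).$$
Since $a_3$ is uniformly increasing in $\zeta_3$, the derivative $\partial_3z$ is a function of $(y,z_1,z_2,f)$. This function is piecewise locally Lipschitz and has linear growth. Hence $\nabla z\in L_{6,\rm loc}$.

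The De Giorgi–Nash theorem now gives $z_j\in C^\gamma$, for some $\gamma\le1/4$ depending only on $\alpha_0$, $\alpha_1$ and $\Sigma$. We fix this $\gamma$. By the Caccioppoli inequality, $\int_{B_r}|\nabla z_j|^2\le Cr^{1+2\gamma}$. The same bound follows for $\nabla f$, so $f\in C^\gamma$ by Morrey's lemma. Thus $\nabla z$ is piecewise $C^\gamma$. Away from $\Sigma$ the same argument applies with no jump. ∎

## §2. The lifted system

### 2.1. Function spaces

Put $\mathsf M=M_x+\varepsilon^{-1}M_y$. This is a skew-adjoint Fourier multiplier in $L_2(\mathbb R^3\times\mathbb T)$. The *lifted system* is
$$\partial_t\mathbf V=\mathsf M\mathbf U+J(t,x),\qquad\mathbf V=\Phi'(y,\mathbf U).\tag{2.1}$$
Let $Q_T=(-\infty,T]\times\mathbb R^3$. Denote by $\mathcal S_T$ the class of functions in $H^\infty(Q_T;X)=\bigcap_mH^m(Q_T;X)$ that vanish for $t\le0$. In this section, $J\in\mathcal S_T$ is independent of $y$. We put
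$$\|Y\|_{m,t}=\|Y\|_{H^m(Q_t;L_2(\mathbb T))},$$
$$[Y]_t=\|Y\|_{10,t}+\|Y\|_{H^9(Q_t;L_6(\mathbb T))}+\|Y\|_{H^8(Q_t;X)} .$$
We also use the following functions of $(t,x)$:
$$|Y|_{j,X}=\sum_{|\beta|\le j}\|\partial^\beta Y(t,x,\cdot)\|_X .$$
The functions $|Y|_{j,2}$ and $|Y|_{j,6}$ are defined in the same way, with $L_2(\mathbb T)$ and $L_6(\mathbb T)$ in place of $X$.

By the Sobolev embedding, $\sup_{Q_t}|Y|_{5,X}\le C[Y]_t$. In a product of derivatives of total order at most $11$, all factors except one have order at most $5$. Hence
$$[YZ]_t\le C[Y]_t[Z]_t,\qquad \sup_{s\le t}\|Y^\varepsilon(s)\|_{L_2\cap L_\infty}\le C[Y]_t .\tag{2.2}$$

If $Y,M_yY\in\mathcal S_T$, then $M(Y^\varepsilon)=(\mathsf MY)^\varepsilon$ in the sense of distributions, as one sees by mollifying in $y$. So a solution $\mathbf U\in\mathcal S_T$ of (2.1) gives a solution $\mathbf U^\varepsilon$ of (0.2).

The following consequence of Lemma 1.2 is the basis of the proofs. Let $Z$ and $P$ be smooth $L_2(\mathbb T)$-valued functions of $(t,x)$ such that
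$$\mathsf MZ=\partial_tP-g,\qquad(\operatorname{div}_x+\varepsilon^{-1}\operatorname{div}_y)P=h,$$
where $g$ and $h$ do not depend on $y$. Then
$$M_yZ=\varepsilon(\partial_tP-M_xZ-g),\qquad\operatorname{div}_yP=\varepsilon(h-\operatorname{div}_xP).$$
Suppose that $|\beta|=j$ and $\partial^\beta P=A\,\partial^\beta Z+G_\beta$, with $A$ as in §1.2. Put $s_j=|(g,h)|_{j,2}$. Then at each point $(t,x)$
$$\begin{aligned}\|\partial^\beta Z\|_{L_6}&\le C\big(|(Z,P)|_{j+1,2}+s_j+\|G_\beta\|_{L_6}\big),\\ \|\partial^\beta Z\|_X&\le C\big(|(Z,P)|_{j+1,6}+s_j+\|G_\beta\|_X\big).\end{aligned}\tag{2.3}$$

### 2.2. The linear equation

**Lemma 2.1.** *Let $\hat{\mathbf U},F\in\mathcal S_T$ and $\hat A=\Phi''(y,\hat{\mathbf U})$. The equation*
$$\hat A\,\partial_tY=\mathsf MY+F\tag{2.4}$$
*has a unique solution $Y\in\mathcal S_T$. For $t\le T$ and every $m$,*
$$\|Y\|_{m,t}^2\le C\int_0^t\Big(\|F\|_{m,s}^2+\|\partial_tY\|^2_{L_\infty(Q_s\times\mathbb T)}\|\hat{\mathbf U}\|_{m,s}^2\Big)ds,\tag{2.5}$$
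$$[\partial_tY]_t\le C'\big(\|Y\|_{11,t}+[F]_t\big).\tag{2.6}$$
*Here $C$ depends on $m$ and on upper bounds for $T$ and $|\hat{\mathbf U}|_{1,X}$. The constant $C'$ depends on an upper bound for $|\hat{\mathbf U}|_{10,X}$.*

*Proof.* Apply $\partial^\beta$ to (2.4) and multiply by $\partial^\beta Y$. The term with $\mathsf M$ integrates to zero, so
$$\|\partial^\beta Y(t)\|^2_{L_2}\le C\int_0^t\Big(\|\partial^\beta Y\|^2_{L_2}+\big\|\partial^\beta F-[\partial^\beta,\hat A]\partial_tY\big\|_{L_2}^2\Big)ds.\tag{2.7}$$

For existence, replace $\mathsf M$ by the bounded skew-adjoint multiplier $\mathsf M(1-\nu\mathsf M^2)^{-1}$. Then (2.4) is an ordinary differential equation. All derivatives of $\hat A$ in $(t,x)$ are bounded, so (2.7) gives bounds uniform in $\nu>0$. Letting $\nu\to0$, we obtain a solution in $H^\infty(Q_T;L_2(\mathbb T))$. It is unique by (2.7).

Now use (2.3) with $Z=\partial_tY$ and $P=\hat AZ-F=\mathsf MY$. Here $g=h=0$ and $G_\beta=[\partial^\beta,\hat A]Z-\partial^\beta F$. Induction on $j$ gives
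$$|Z|_{j,6}\le C\big(|(Z,F)|_{j+1,2}+|F|_{j,6}\big),\qquad|Z|_{j,X}\le C\big(|(Z,F)|_{j+1,6}+|F|_{j,X}\big).$$
Thus all derivatives of $Z$ have bounded and square integrable $X$-norms. By Taylor's formula, $Z$ is smooth as an $X$-valued function. Hence $Y\in\mathcal S_T$, and (2.6) follows.

Finally, for fixed $y$ and $|\beta|\le m$, Moser's inequality on $Q_t$ gives
$$\|[\partial^\beta,\hat A]\partial_tY\|_{L_2(Q_t)}\le C\big(\|Y\|_{H^m(Q_t)}+\|\partial_tY\|_{L_\infty(Q_t)}\|\hat{\mathbf U}\|_{H^m(Q_t)}\big).$$
Square this, integrate in $y$, and insert it in (2.7). Integration in $t$ and Gronwall's lemma give (2.5). ∎

### 2.3. Regularity of solutions

For (2.1), we take $g=J$ and $h=\int_0^t\operatorname{div}J\,ds$ in the definition of $s_j$.

**Lemma 2.2.** *Let $\mathbf U\in H^\infty(Q_T;L_2(\mathbb T))$ solve (2.1) and vanish for $t\le0$. Suppose that $|\mathbf U|_{1,X}\le K$. Then $\mathbf U\in\mathcal S_T$. At any point where $|(\mathbf U,\mathbf V)|_{j+2,2}+s_{j+1}\le K$, we have*
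$$|\mathbf U|_{j,X}\le C(j,K)\big(|(\mathbf U,\mathbf V)|_{j+2,2}+s_{j+1}\big).\tag{2.8}$$

*Proof.* By Moser's inequality, $\mathbf V\in H^\infty(Q_T;L_2(\mathbb T))$. We use (2.3) with $Z=\mathbf U$ and $P=\mathbf V$.

For $\beta=0$, take $A=\int_0^1\Phi''(y,s\mathbf U)\,ds$ and $G_0=0$. Otherwise take $A=\Phi''(y,\mathbf U)$. Then $G_\beta$ is a sum of terms
$$\Phi^{(l+1)}(y,\mathbf U)[\partial^{\beta_1}\mathbf U,\dots,\partial^{\beta_l}\mathbf U],\qquad 1\le|\beta_i|<|\beta| ,\quad \textstyle\sum\beta_i=\beta .$$
At most one factor has order greater than $\max(1,|\beta|-2)$. Hence, for $|\beta|=i\geq1$,
$$\|G_\beta\|_{L_6}\le C\big(|\mathbf U|_{\max(1,i-2),X}\big)\,|\mathbf U|_{i-1,6},\qquad\|G_\beta\|_X\le C\big(|\mathbf U|_{i-1,X}\big)\,|\mathbf U|_{i-1,X}.$$
We can therefore estimate in turn
$$|\cdot|_{0,6},\quad|\cdot|_{1,6},\quad|\cdot|_{0,X},\quad|\cdot|_{2,6},\quad|\cdot|_{1,X},\quad\dots,\quad|\cdot|_{j+1,6},\quad|\cdot|_{j,X}.$$
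At each step we estimate $\mathbf U$ by (2.3), and then $\mathbf V$ by the formula $\partial^\beta\mathbf V=A\partial^\beta\mathbf U+G_\beta$. This proves (2.8).

The right side of (2.8) is bounded and square integrable for every $j$. So $\mathbf U\in\mathcal S_T$. ∎

### 2.4. Stability and continuation

**Proposition 2.3.** *Let $\mathbf U^a\in\mathcal S_T$ satisfy $T+\|\mathbf U^a\|_{H^{15}(Q_T;X)}\le K$, and suppose that*
$$R:=\partial_t\Phi'(y,\mathbf U^a)-\mathsf M\mathbf U^a-J\in\mathcal S_T.$$
*There exist $r_0>0$ and $C$, depending only on $K$ and the medium, with the following property. If $r:=\|R\|_{11,T}+[R]_T\le r_0$, then (2.1) has a solution $\mathbf U\in\mathcal S_T$ with $[\mathbf U-\mathbf U^a]_T\le Cr$.*

*Proof.* Put $\mathbf U_0=\mathbf U^a$ and $A_n=\Phi''(y,\mathbf U_n)$. Define $\mathbf U_{n+1}\in\mathcal S_T$ by
$$A_n\partial_t\mathbf U_{n+1}=\mathsf M\mathbf U_{n+1}+J .$$
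The differences $e_n=\mathbf U_n-\mathbf U^a$ satisfy
$$A_n\partial_te_{n+1}=\mathsf Me_{n+1}+F_n,\qquad F_n=(A_0-A_n)\partial_t\mathbf U^a-R.\tag{2.9}$$
Let $\nu_n(t)=\|e_n\|_{11,t}+[e_n]_t$, and assume that $\nu_n(T)\le r_1\le1$. Counting derivatives as for (2.2), we get
$$[A_n-A_0]_t\le C\nu_n(t),\qquad\|F_n\|_{11,t}+[F_n]_t\le C(\nu_n(t)+r).$$

Write (2.9) with the coefficient $A_0$ and the source $F_n+(A_0-A_n)\partial_te_{n+1}$, and apply (2.6). By (2.2), the last term contributes at most $Cr_1[\partial_te_{n+1}]_t$. We fix $r_1$ so small that this is absorbed. Then
$$[\partial_te_{n+1}]_t\le C\big(\|e_{n+1}\|_{11,t}+\nu_n(t)+r\big).\tag{2.10}$$

The left side of (2.10) controls $\|\partial_te_{n+1}\|_{L_\infty}$. So we may insert (2.10) in estimate (2.5) for equation (2.9). We also insert it in the elementary inequality $[e]_t^2\le C\int_0^t[\partial_te]_s^2\,ds$. After Gronwall's lemma,
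$$\nu_{n+1}(t)^2\le C_*\int_0^t\big(\nu_n(s)^2+r^2\big)\,ds .$$
Choose $r_0=r_1e^{-C_*K/2}$. By induction, $\nu_n(t)^2\le r^2(e^{C_*t}-1)\le r_1^2$ for all $n$.

In particular, $|\mathbf U_n|_{1,X}$ is bounded uniformly in $n$. The differences $d_n=\mathbf U_{n+1}-\mathbf U_n$ solve
$$A_n\partial_td_n=\mathsf Md_n-(A_n-A_{n-1})\partial_t\mathbf U_n .$$
Hence $\|d_n(t)\|_{L_2}\le C\int_0^t\|d_{n-1}\|_{L_2}ds$, and $\mathbf U_n$ converges in $L_2$. For every $m$, (2.5) gives
$$\|\mathbf U_{n+1}\|_{m,t}^2\le C_m\int_0^t\big(\|J\|_{m,s}^2+\|\mathbf U_n\|_{m,s}^2\big)ds .$$
So these norms are bounded in $n$. By interpolation, $\mathbf U_n$ converges in $H^\infty(Q_T;L_2(\mathbb T))$ to a solution $\mathbf U$ of (2.1).

The norms of $X$ and $L_6$ are lower semicontinuous under $L_2$-convergence. Therefore $[\mathbf U-\mathbf U^a]_T\le Cr$ and $|\mathbf U|_{1,X}$ is bounded. By Lemma 2.2, $\mathbf U\in\mathcal S_T$. ∎

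**Corollary 2.4.** *Let $J\in\mathcal S_T$ for all $T$. There is a maximal $T_*\in(0,\infty]$ such that (2.1) has a solution in $\mathcal S_T$ for every $T<T_*$. This solution is unique. If $T_*<\infty$, then $|\mathbf U|_{1,X}$ is unbounded.*

*Proof.* Uniqueness follows from the $L_2$-estimate for the difference of two solutions.

Suppose that $T_*<\infty$ and $|\mathbf U|_{1,X}$ is bounded; this includes the case $T_*=0$. Then (2.5) with $Y=\hat{\mathbf U}=\mathbf U$ bounds all the norms $\|\mathbf U\|_{m,T_*}$. By Lemma 2.2, $\mathbf U\in\mathcal S_{T_*}$, and by (2.1) also $M_y\mathbf U\in\mathcal S_{T_*}$.

Extend $\mathbf U$ in $t$ to $\mathbf U^a\in\mathcal S_{T_*+1}$ by Seeley's extension operator, which commutes with $M_y$. The residual of $\mathbf U^a$ belongs to $\mathcal S_{T_*+1}$ and vanishes for $t\le T_*$. So $r\to0$ as $T\downarrow T_*$. Proposition 2.3 then gives a solution beyond $T_*$, a contradiction. ∎

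## §3. Homogenization on a finite time interval

### 3.1. Statement of the problem. The homogenized system

We first consider fields generated by the source, so that $J$ and $U_\varepsilon$ vanish for $t\le0$. A *regular solution* of (0.2) is a function $U_\varepsilon$ that is $C^1$ in $t$ with values in $L_2\cap L_\infty$ and satisfies (0.2) in the sense of distributions. This includes the usual transmission conditions on the interfaces. Regular solutions are unique, by the $L_2$-estimate for a difference.

The homogenized system is
$$\partial_tv=Mu+J,\qquad v=\Phi_0'(u).\tag{3.1}$$
It is symmetric hyperbolic in $\mathcal O$. By [Ka], for $J\in H^\infty$ it has a smooth solution with values in $\mathcal O$ up to a maximal time $T_0>0$. We put
$$\bar{\mathbf U}=\mathcal U(y,u(t,x)),\qquad\bar{\mathbf V}=\mathcal V(y,u(t,x)).$$

### 3.2. Existence and approximation of the fields

**Theorem 3.1.** *Let $u\in H^\infty(Q_T)$ solve (3.1), vanish for $t\le0$, and take values in a compact set $\mathcal K\subset\mathcal O$. Then for $\varepsilon\le\varepsilon_0$ system (0.2) has a unique regular solution on $Q_T$. For $t\le T$,*
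$$\|U_\varepsilon(t)-\bar{\mathbf U}^\varepsilon(t)\|_{L_2\cap L_\infty}+\|V_\varepsilon(t)-\bar{\mathbf V}^\varepsilon(t)\|_{L_2\cap L_\infty}\le C\varepsilon,\tag{3.2}$$
$$\|U_\varepsilon(t)-u(t)\|_{H^{-1}}+\|V_\varepsilon(t)-v(t)\|_{H^{-1}}\le C\varepsilon.\tag{3.3}$$
*The constants $\varepsilon_0>0$ and $C$ depend only on the medium, $\mathcal K$, $T$ and an upper bound for $\|u\|_{H^{16}(Q_T)}$.*

In particular, the lifespan $T_\varepsilon$ of the regular solution satisfies $\liminf_{\varepsilon\to0}T_\varepsilon\ge T_0$. For uncoupled laws $\mathcal O=\mathbb R^6$, so $T_0$ is the classical blow-up time of (3.1).

*Proof.* Put
$$\mathbf F=\partial_t(\bar{\mathbf V}-v)-M_x(\bar{\mathbf U}-u).$$
By (1.2), $\langle\mathbf F\rangle=0$. Also $\operatorname{div}_y\mathbf F=0$, because $\operatorname{div}_yM_x\bar{\mathbf U}=-\operatorname{div}_xM_y\bar{\mathbf U}=0$.

Hence the equation $M_y\mathbf U_1=\mathbf F$ has a unique $\operatorname{div}_y$-free solution with zero mean. It is linear in $\partial u$. Its coefficients are smooth functions of $u$ with values in $W^1_6(\mathbb T)\subset X$.

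Let $\mathbf U^a=\bar{\mathbf U}+\varepsilon\mathbf U_1$. By (3.1) and the identity $M_y\bar{\mathbf U}=0$, its residual is
$$R=\partial_t\big(\Phi'(y,\bar{\mathbf U}+\varepsilon\mathbf U_1)-\Phi'(y,\bar{\mathbf U})\big)-\varepsilon M_x\mathbf U_1.\tag{3.4}$$
Thus $\|\mathbf U^a\|_{H^{15}(Q_T;X)}\le C$ and $\|R\|_{H^{11}(Q_T;X)}\le C\varepsilon$. For small $\varepsilon$, Proposition 2.3 gives a solution $\mathbf U$ with $[\mathbf U-\bar{\mathbf U}]_T\le C\varepsilon$. Take $U_\varepsilon=\mathbf U^\varepsilon$. Then (3.2) follows from (2.2) and the Lipschitz continuity of $\Phi'$.

Next, write $\mathcal V-\Phi_0'=M_y\sigma$, where $\sigma$ is $\operatorname{div}_y$-free with zero mean. The functions $\phi$ and $\sigma$ are smooth in $p$ with values in $W^1_6(\mathbb T)$, and they vanish at $p=0$. Evaluating them at $(x/\varepsilon,u)$, we obtain
$$\bar{\mathbf U}^\varepsilon=u+\nabla(\varepsilon\phi^\varepsilon)+O(\varepsilon|\nabla u|),\qquad\bar{\mathbf V}^\varepsilon=v+M(\varepsilon\sigma^\varepsilon)+O(\varepsilon|\nabla u|).\tag{3.5}$$
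Since $|\phi^\varepsilon|+|\sigma^\varepsilon|\le C|u|$, this gives (3.3). ∎

### 3.3. The Cauchy problem. Weak solutions

Let $W(y,\cdot)$ be the Legendre transform of $\Phi(y,\cdot)$; this is the energy density. An *admissible weak solution* on $[0,T]$ is a distributional solution of (0.2) such that $V_\varepsilon$ is weakly continuous in $L_2$ and, for all $t$,
$$\int W(x/\varepsilon,V_\varepsilon(t))\,dx\le\int W(x/\varepsilon,V_\varepsilon(0))\,dx+\int_0^t\!\!\int J\cdot U_\varepsilon\,dx\,ds .$$
Such a solution may contain shocks.

**Theorem 3.2.** *Let $u\in H^\infty((0,T)\times\mathbb R^3)$ solve (3.1) and take values in a compact subset of $\mathcal O$. We do not assume that $u(0)=0$.*

$1^\circ$. *Every admissible weak solution satisfies, for $t\le T$,*
$$\|U_\varepsilon(t)-\bar{\mathbf U}^\varepsilon(t)\|_{L_2}+\|V_\varepsilon(t)-\bar{\mathbf V}^\varepsilon(t)\|_{L_2}\le C\big(\|U_\varepsilon(0)-\bar{\mathbf U}^\varepsilon(0)\|_{L_2}+\varepsilon\big).$$

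$2^\circ$. *If $MU_\varepsilon(0)=Mu(0)$ and $\operatorname{div}V_\varepsilon(0)=\operatorname{div}v(0)$, then the right side is $O(\varepsilon)$.*

$3^\circ$. *If $\mathcal O=\mathbb R^6$, then for small $\varepsilon$ there is a regular solution on $[0,T]$ that satisfies (3.2) and $\operatorname{div}V_\varepsilon=\operatorname{div}v$.*

The condition in $2^\circ$ is the nonlinear version of the initial condition in [DS, §4].

*Proof.* $1^\circ$. We omit the index $\varepsilon$. Construct $\mathbf U^a$ and $R$ as above, and put $U^a=(\mathbf U^a)^\varepsilon$ and $V^a=\Phi'(U^a)$. Then
$$\partial_tV^a=MU^a+J+R^\varepsilon,\qquad\|R^\varepsilon(t)\|_{L_2}\le C\varepsilon,\qquad|\partial_tU^a|\le C .$$
The relative energy
$$\mathcal H=\int\big(W(V)-U^a\cdot V+\Phi(U^a)\big)dx$$
is comparable to $\|U-U^a\|_{L_2}^2$. We may test (0.2) with $U^a$, since $\partial_tU^a$ and $MU^a$ lie in $L_2$. Using the energy inequality and the identity $\int U^a\cdot MU^a=0$, we get
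$$\mathcal H(t)-\mathcal H(0)\le\int_0^t\!\!\int\Big((U-U^a)\cdot(MU^a+J)-\partial_tU^a\cdot(V-V^a)\Big).$$
The integrand equals
$$-\partial_tU^a\cdot\big(V-V^a-\Phi''(U^a)(U-U^a)\big)-(U-U^a)\cdot R^\varepsilon .$$
The first term is $O(|U-U^a|^2)$. So $\mathcal H(t)\le\mathcal H(0)+C\int_0^t(\mathcal H+\varepsilon^2)\,ds$, and Gronwall's lemma proves $1^\circ$.

$2^\circ$. At $t=0$, put $Y=U-\bar{\mathbf U}^\varepsilon$ and $Z=V-\bar{\mathbf V}^\varepsilon$. By (3.5), up to errors $O(\varepsilon)$ in $L_2$, the field $Y$ is curl-free and the field $Z$ is divergence-free. Such fields are orthogonal. Hence
$$\alpha_0\|Y\|^2_{L_2}\le\int Y\cdot Z\le C\varepsilon(\|Y\|_{L_2}+\varepsilon).$$

$3^\circ$. Extend $u$ smoothly to $t<0$ so that it vanishes for $t\le-1$, and define $J$ there by (3.1). Now apply Theorem 3.1. Both divergences equal $\int_{-1}^t\operatorname{div}J\,ds$. ∎

### 3.4. Quasiperiodic media

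In this subsection $\Phi$ is smooth on $(\mathbb R/2\pi\mathbb Z)^d\times\mathbb R^6$, and it is normalized and convex as in Condition 1.1. The law in (0.2) is $\Phi'(\Theta x/\varepsilon,U)$. Here $\Theta:\mathbb R^3\to\mathbb R^d$ is linear, and $\Theta^*n\ne0$ for $0\ne n\in\mathbb Z^d$.

For the torus variable $\vartheta$, put $\nabla_y=\Theta^*\nabla_\vartheta$ and $f^\varepsilon(x)=f(x,\Theta x/\varepsilon)$. The cell problem is posed in the $L_2$-closure of the fields $\nabla_y\phi$. Let $\mathcal O$ be the set of $p$ for which $\mathcal U(\cdot,p)$ is smooth.

**Theorem 3.3.** *The set $\mathcal O$ is open and contains $0$. For $u$ as in Theorem 3.1 and small $\varepsilon$, system (0.2) has a unique regular solution on $Q_T$. The left side of (3.2) tends to zero uniformly in $t\le T$. It is $O(\varepsilon)$ if $|\Theta^*n|\ge c|n|^{-\kappa}$ for some $c,\kappa>0$.*

*Proof.* The projection $\mathcal Q$ is a Fourier multiplier. Differentiation in $\vartheta$ shows that, for smooth $A$, the operator $\mathcal QA$ is invertible on $\mathcal QH^s$ for every integer $s\ge0$. So the implicit function theorem applies in $H^s$ for $s>d/2+1$.

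A $C^1$-solution of the cell problem is smooth. Indeed, if it lies in $H^s$, differentiate the equation $s$ times and take a difference quotient. Moser's inequality bounds all terms except the principal one in $L_2$, so the solution lies in $H^{s+1}$. Thus $\mathcal O$ is open, and $\mathcal U$ is smooth on it with values in every $H^s$.

Derivatives in $\vartheta$ commute with $\mathsf M$. So (2.5) holds for Sobolev norms in all the variables $(t,x,\vartheta)$, with a constant depending on the $C^1$-norm of $\hat{\mathbf U}$. Fix an order $m>d/2+3$, and use this norm for $\nu_n$ and $r$ in Proposition 2.3. It controls $C^1$-norms, so (2.10) and Lemma 2.2 are not needed. The rest of that proof is unchanged.

As before, $\mathbf F$ is $\operatorname{div}_y$-free with zero mean. Let $\mathbf F_L$ be its Fourier truncation to $|n|\le L$, and solve $M_y\mathbf U_1=\mathbf F_L$. The residual is (3.4) plus $\mathbf F-\mathbf F_L$. Let $L\to\infty$ so slowly that
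$$\varepsilon\max_{0<|n|\le L}|\Theta^*n|^{-1}\to0 .$$
Then $\varepsilon\mathbf U_1$ and the residual tend to zero in every Sobolev norm. In the Diophantine case no truncation is needed, and both are $O(\varepsilon)$. ∎

## §4. Homogenization for large times

### 4.1. The results

We return to periodic media. Put $A=\Phi''(y,0)$ and $A^0=\Phi_0''(0)$.

**Condition 4.1.** We have $\Phi'''(y,0)=0$ and $A=\operatorname{diag}(\eta,\mu)$. The blocks of $A^0=\operatorname{diag}(\eta^0,\mu^0)$ are proportional.

Under this condition, the nonzero eigenvalues of the problem $M[\xi]p=\omega A^0p$ are $\pm c(\xi)$. Both are double, and $c^2$ is a positive definite quadratic form.

For small $k\ne0$, put $M(k)=M_y+iM[k]$ and $L(k)=-iM(k)A^{-1}$. The operator $L(k)$ is selfadjoint in $L_2(\mathbb T;\mathbb C^6)$ with weight $A^{-1}$. Its kernel is $A(\nabla_y+ik)H^1$. The orthogonal complement of the kernel is
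$$\mathcal J(k)=\operatorname{Ker}(\operatorname{div}_y+ik\cdot).$$
Let $P(k)$ be the orthogonal projection onto $\mathcal J(k)$. Let $\omega_1(k)\le\omega_2(k)$ be the two smallest positive eigenvalues of $L(k)$.

**Condition 4.2** (optical activity). There is $g_0>0$ such that $\omega_2(k)-\omega_1(k)\ge g_0|k|^2$ for small $k$.

**Theorem 4.3.** *Suppose that Condition 4.1 holds. Let $J\in C_0^\infty((0,1)\times\mathbb R^3)$ and $\operatorname{div}J=0$. Consider (0.2) and (3.1) with the source $\delta J$ and with fields vanishing for $t\le0$.*

$1^\circ$. *There exist $\delta_0>0$ and $C$ such that the following holds for $0<\delta\le\delta_0$ and $0<\varepsilon\le1$. System (3.1) has a global smooth solution, and (0.2) has a regular solution for $t\le\varepsilon^{-1}$. On this interval,*
$$\|U_\varepsilon(t)\|_{L_\infty}\le C\delta(1+t)^{-2/3},\tag{4.1}$$
$$\|U_\varepsilon(t)-\bar{\mathbf U}^\varepsilon(t)\|_{L_2}+\|V_\varepsilon(t)-\bar{\mathbf V}^\varepsilon(t)\|_{L_2}\le C\delta(1+t)\,\varepsilon.\tag{4.2}$$

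$2^\circ$. *Suppose that Condition 4.2 also holds, and let $N\in\mathbb N$. Then the same is true for $t\le\varepsilon^{-N}$, with $\delta_0$ and $C$ depending on $N$.*

### 4.2. The threshold characteristics

Write $k=\rho\theta$ with $\theta\in\mathbb S^2$. Below, *smooth* means smooth in the operator norm with respect to $(\rho,\theta)\in[0,\rho_0]\times\mathbb S^2$, where $\rho_0$ is small.

**Lemma 4.4.** *There exist smooth rank-two spectral projections $\Pi_\pm$ of $L$, and smooth selfadjoint operators $B_\pm$ commuting with them, such that*
$$L\Pi_\pm=(\pm c(k)+\rho^2B_\pm)\Pi_\pm .$$
*On the range of $\Pi'=P-\Pi_+-\Pi_-$, the inverse $L^{-1}$ is bounded uniformly in $k$. Under Condition 4.2, each $\Pi_\pm$ is the sum of two smooth rank-one spectral projections.*

*Proof.* The unweighted orthogonal projection $P_0$ onto $\mathcal J(k)$ is a Fourier multiplier. On the zero mode it depends only on $\theta$, so it is smooth. Hence
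$$P=P_0\,(P_0A^{-1}P_0+I-P_0)^{-1}P_0A^{-1}$$
is also smooth.

Let $\mathfrak m$ be the multiplier $\rho M[n+k]/|n+k|^2$, where $n$ runs over the dual lattice. It is smooth, and it equals $M[\theta]$ on the zero mode. On $\mathcal J(k)$ we have $-iM(k)\mathfrak m=\rho$. Therefore
$$S:=\rho L^{-1}P=PA\,\mathfrak m P$$
is a smooth selfadjoint family.

At $\rho=0$, the range of $P$ consists of the fields $f$ with $\operatorname{div}_yf=0$ and $\theta\cdot\langle f\rangle=0$. For such fields, $Sf=PAM[\theta]\langle f\rangle$. The operator $A^{-1}(I-P)A$ takes values in the sums of gradients and constants parallel to $\theta$. So the equation $Sf=\nu f$ with $\nu\ne0$ is equivalent to
$$f=A(p+\nabla\psi),\qquad\operatorname{div}_yf=0,\qquad\nu M[\theta]p=\langle f\rangle=A^0p .$$
Thus $S(0,\theta)$ has rank four, with double eigenvalues $\pm1/c(\theta)$.

Let $\Pi_\pm$ be the Riesz projections of $S$ for the spectrum near these points. They are smooth, and Taylor's formula in $\rho$ gives $B_\pm$. The remaining spectrum of $S$ is $O(\rho)$, which bounds $L^{-1}\Pi'$.

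Condition 4.2 says that the two eigenvalues of $B_+$ on $\operatorname{Ran}\Pi_+$ differ by at least $g_0$. The same holds for $B_-$, by complex conjugation. So their eigenprojections are smooth. ∎

### 4.3. The dispersive estimate

Fix a cut-off $\chi\in C_0^\infty(\{|k|<\rho_0\})$ equal to $1$ near zero. Put $w(t)=(1+t)^{-2/3}$. For $j=0,1$, let $\mathcal T(t)$ be the Fourier multiplier in $x$ with the symbol
$$\chi\,e^{itL/\varepsilon}(\varepsilon^{-1}L)^j\,\Pi_\pm,\qquad k=\varepsilon\xi .$$

**Lemma 4.5.** *If $\rho_0$ is small enough, there is an integer $l$ such that*
$$\|\mathcal T(t)f\|_{L_6(\mathbb R^3;L_2(\mathbb T))}\le Cw(t)\,\|f\|_{W^l_{6/5}(\mathbb R^3;L_2(\mathbb T))}$$
*for $0\le t\le\varepsilon^{-1}$. Under Condition 4.2, this holds for all $t\ge0$.*

*Proof.* We use the following stationary phase bound [Li]. If the Hessian of a real function $\varphi$ has rank at least two on a fixed compact set containing the support of $a$, then
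$$\sup_x\Big|\int e^{i(x\cdot\zeta+s\varphi(\zeta))}a(\zeta)\,d\zeta\Big|\le C(1+|s|)^{-1}\|a\|_{C^{l_0}}\tag{4.3}$$
for some $l_0$. The bound is uniform under small smooth perturbations of $\varphi$. It extends to operator-valued $a$ by taking matrix elements.

Localize to $|\xi|\sim\lambda$, with $\lambda$ dyadic, and put $\xi=\lambda\zeta$. On the support of the symbol, $\varepsilon\lambda\le C\rho_0$.

For $t\le\varepsilon^{-1}$, take $\varphi=\pm c$, whose Hessian has rank two. Include the unitary factor $\exp(it\varepsilon\lambda^2|\zeta|^2B_\pm)$ in the amplitude. Its derivatives of order $i$ are $O((1+\lambda^2)^i)$.

Under Condition 4.2, split $\Pi_\pm$ into rank-one projections and take each eigenvalue, divided by $\varepsilon\lambda$, as the phase. These phases equal $\pm c+O(\rho_0)$ in $C^\infty$, and the amplitudes do not depend on $t$.

In both cases, (4.3) bounds the kernel by $C\lambda^3(1+\lambda)^{l_1}(1+t\lambda)^{-1}$ for some $l_1$. Interpolate with the $L_2$-bound. The $(L_{6/5}\to L_6)$-norm of the dyadic piece is then at most
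$$C\lambda^{4/3}(1+\lambda)^{l_2}\,w(t)$$
for some $l_2$. Summation over $\lambda$ proves the lemma with any $l>l_2+4/3$. ∎

### 4.4. Proof of Theorem 4.3

In case $1^\circ$, put $N=1$. Let $q=N+l+8$ and $m=q+N+l+1$, so that $(m+1)/2=q-3$. For the solution of (2.1) given by Corollary 2.4, define
$$\mathcal E(t)=\big\||(\mathbf U,\mathbf V)|_{m,2}\big\|_{L_2(\mathbb R^3)},\qquad\mathcal D(t)=\big\||(\mathbf U,\mathbf V)|_{q,2}\big\|_{L_6(\mathbb R^3)}.$$
Let $C_1\ge1$ and $C_1\delta\le1$. Assume that on an interval $[0,t_*]\subset[0,\varepsilon^{-N}]$ we have
$$\mathcal E\le C_1\delta,\qquad\mathcal D\le C_1\delta w,\qquad|\mathbf U|_{1,X}\le1.\tag{4.4}$$
We shall improve these bounds. The constants $C$ below do not depend on $C_1$. Put $\delta'=\delta+(C_1\delta)^3$.

*Step 1: the nonlinear terms.* By Lemma 2.2 with $j=q-2$, and the embedding $W^1_6\subset L_\infty$,
$$\big\||\mathbf U|_{q-3,X}\big\|_{L_6\cap L_\infty}\le CC_1\delta w.\tag{4.5}$$
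The function $\mathbf N=\mathbf U-A^{-1}\mathbf V$ vanishes to third order in $\mathbf U$. So for $|\beta|\le m$, each term of $\partial^\beta\mathbf N$ and of $[\partial^\beta,\Phi''(\mathbf U)]\partial_t\mathbf U$ contains at least three factors $\partial^{\beta_i}\mathbf U$. All of them have order at most $m$, and all except one have order at most $q-3$.

Estimate one factor by $\mathcal E$ and the others by (4.5). The commutator is then at most $C(C_1\delta)^3w^2$ in $L_2$, and
$$\big\||\mathbf N|_{m,2}\big\|_{L_2\cap L_{6/5}}\le C(C_1\delta)^3w^2.\tag{4.6}$$

*Step 2: the energy.* We also have $|\partial_t\Phi''(\mathbf U)|\le C(C_1\delta)^2w^2$. Since $w^2$ is integrable, the energy identity for $\partial^\beta\mathbf U$ gives
$$\mathcal E\le C\delta'.\tag{4.7}$$

*Step 3: the high frequencies.* Take the Fourier transform in $x$, denoted here by a hat, and put $k=\varepsilon\xi$. Since $\operatorname{div}J=0$, we have $\hat{\mathbf V}\in\mathcal J(k)$, and
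$$\varepsilon\,\partial_t\hat{\mathbf V}=iL(\hat{\mathbf V}+A\hat{\mathbf N})+\varepsilon\delta\hat J.\tag{4.8}$$
Decompose $\mathbf V=(1-\chi)\mathbf V+\chi\Pi'\mathbf V+\chi(\Pi_++\Pi_-)\mathbf V$.

The derivatives of the first part up to order $q+1$ are at most $C\varepsilon^N\mathcal E$ in $L_2$. For the second part, (4.8) gives
$$\Pi'\hat{\mathbf V}=-i\varepsilon L^{-1}\Pi'\big(\partial_t\hat{\mathbf V}-\delta\hat J\big)-\Pi'A\hat{\mathbf N}.$$
Substitute this identity into itself until $N$ time derivatives fall on $\hat{\mathbf V}$. By Lemma 4.4 and (4.6), the derivatives of the second part up to order $q+1$ are at most $C(\varepsilon^N\mathcal E+\delta'w^2)$ in $L_2$.

We have $\varepsilon^N\le2w(t)$ for $t\le\varepsilon^{-N}$. Using $H^1\subset L_6$ and (4.7), we see that these two parts contribute at most $C\delta'w$ to $\mathcal D$.

*Step 4: the lowest bands.* Apply $\chi\Pi_\pm$ and derivatives of order at most $q$ to (4.8). All these derivatives vanish at $t=0$. By Duhamel's formula, Lemma 4.5 and (4.6), the third part contributes at most
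$$C\delta'\int_0^tw(t-s)\,w(s)^2\,ds\le C\delta'w(t).$$
Since $\mathbf U=A^{-1}\mathbf V+\mathbf N$, we conclude that
$$\mathcal D\le C\delta'w.\tag{4.9}$$

Take $C_1=4C$, with $C\geq1$ the larger of the constants in (4.7) and (4.9). Then take $\delta_0$ small. Estimates (4.5), (4.7) and (4.9) improve all three bounds in (4.4) by a factor of two. By continuity and Corollary 2.4, the solution exists and satisfies (4.4) up to $t=\varepsilon^{-N}$. Estimate (4.1) follows from (4.5).

*Step 5: the error.* By the cell problem, $\Phi_0'(p)=A^0p+O(|p|^3)$. Cut off the nonquadratic part of $\Phi_0$ outside a small ball. The resulting constant law satisfies Conditions 1.1 and 4.1.

For this law, the lifted solution is independent of $y$ by uniqueness, and hence independent of $\varepsilon$. Let $\varepsilon\to0$ in Steps 1–4 for this law, with $N=1$. For small $\delta$ we obtain a global solution $u$ of (3.1) such that
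$$\|\partial^\beta u(t)\|_{L_2}\le C\delta,\qquad\|\partial^\beta u(t)\|_{L_\infty}\le C\delta w(t),\qquad|\beta|\le2 .$$

Define $U^a$ and $R$ as in §3. By (3.4), $\|R^\varepsilon(t)\|_{L_2}\le C\varepsilon\delta$. The difference $Y=U_\varepsilon-U^a$ solves
$$\Phi''(U_\varepsilon)\partial_tY=MY-R^\varepsilon+\big(\Phi''(U^a)-\Phi''(U_\varepsilon)\big)\partial_tU^a .$$
Since $\Phi'''(y,0)=0$, the last term is at most $C\delta^2w^2|Y|$. Also $|\partial_t\Phi''(U_\varepsilon)|\le C\delta^2w^2$. The energy identity and Gronwall's lemma give $\|Y(t)\|_{L_2}\le C\varepsilon\delta t$. Together with $\|U^a-\bar{\mathbf U}^\varepsilon\|_{L_2}\le C\varepsilon\delta$, this proves (4.2). ∎

### 4.5. Examples

1) Condition 4.1 holds for every Kerr composite with cubic rotational symmetry, because then $\eta^0$ and $\mu^0$ are scalar.

2) We give a medium satisfying both conditions. Take $\Gamma=(2\pi\mathbb Z)^3$, any Kerr coefficient, and
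$$\eta=\mathbf 1+\kappa\big(b^{(1)}+b^{(2)}+b^{(3)}\big),\qquad\mu\equiv\eta^0,$$
with $\kappa$ small. The matrix $b^{(3)}$ is symmetric, with $b_{13}=\cos y_3$, $b_{23}=\sin y_3$ and all other independent entries zero. The matrices $b^{(1)}$ and $b^{(2)}$ are obtained by cyclic permutation of the coordinates.

Since $\mu$ is constant, we can use [DS, §2.4]. It is shown there that $\omega_2^2-\omega_1^2$ equals $|f(\theta)|\rho^3$ times a positive factor, up to $O(\rho^4)$, where
$$f(\theta)=\sum_{i,j,n}\epsilon_{ijn}\,\theta_n\,\big\langle\psi_i\;\theta\cdot\eta(\nabla\psi_j+c_j)\big\rangle,\qquad c_j=(\eta^0)^{-1}e_j .$$
Here $\epsilon_{ijn}$ is the Levi-Civita symbol, and $\psi_j$ is the periodic solution of $\operatorname{div}\eta(\nabla\psi_j+c_j)=0$ with zero mean.

To first order in $\kappa$, the term $b^{(3)}$ contributes
$$\psi_1=-\kappa\sin y_3,\qquad\psi_2=\kappa\cos y_3,\qquad\psi_3=0 .$$
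It adds $\kappa(\cos y_3,\sin y_3,0)$ to the flux with $j=3$, and nothing to the other two fluxes. Its contribution to $f$ is therefore $\kappa^2(\theta_1^2+\theta_2^2)/2$.

The three terms $b^{(i)}$ have different Fourier modes, so their contributions add at this order. Hence $f=\kappa^2+O(\kappa^3)$ uniformly on the sphere. For small $\kappa\ne0$, the eigenvalues of $B_+(0,\theta)$ on $\operatorname{Ran}\Pi_+$ are thus distinct for all $\theta$. By Lemma 4.4 and compactness, Condition 4.2 holds.
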